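# When do pre-trends reveal regression to the mean in minimum wage exposure designs?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of a national minimum wage often build regional exposure from pre-reform data and rely on pre-trends to detect regression to the mean. Haanwinckel (2026) proves that, with serially uncorrelated shocks, this check works when exposure comes from the last pre-reform year and fails when it is averaged over all of them. I consider every weighting of the pre-reform years, every stationary shock process, and every horizon, and I allow outcomes to be nonlinear in exposure. I characterize the weightings that can hide the bias completely, both for linear outcomes and for arbitrary monotone ones. For the last-year measure, I find the exact worst-case ratio of bias to pre-trend. No monotone exposure measure has a smaller ratio when outcomes are linear. This optimality fails under strong nonlinearity, where I determine the best attainable order of the ratio.

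## 1 Introduction

How much does the left half of an event-study plot say about the bias in the right half? The question matters for studies of a national minimum wage. Following Card (1992), these studies compare regions with different pre-reform exposure, such as the share of workers paid below the new minimum. A region having a bad year looks highly exposed and then tends to recover. The regression attributes that recovery to the policy.

Haanwinckel (2026) formalizes this concern in the Proposition of his appendix on parallel trends. He assumes that exposure is a permanent component plus a serially uncorrelated shock, and that the outcome is linear in that shock. If exposure is taken from the last pre-reform year, the placebo coefficients reveal the bias. If it is averaged over all pre-reform years, they are zero while the bias is positive. He also treats an AR(1) shock with three pre-reform years, and he recommends building exposure from a single year.

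This paper asks how far those conclusions extend. Suppose there are $n+1$ pre-reform years. I evaluate an exposure measure by its *masking factor*: the worst-case ratio of the bias $H$ years after the reform to the largest year-to-year movement in the pre-trend.

The first contribution is a complete classification in the linear model. Arrange the weights on the pre-reform years as the coefficients of a polynomial. If it has $n$ distinct zeros on the unit circle, some autoregressive shock produces flat pre-trends and a positive bias. Otherwise the masking factor is finite at every horizon. For a given nondegenerate shock process, pre-trends are flat exactly when the weights minimize the measurement error in exposure, and the bias is then always positive.

The second contribution is an exact bound. Let the slope of the outcome with respect to exposure vary by a factor of at most $\kappa$ within each region. The masking factor of the last-year measure is then

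$$\sqrt\kappa\,H+(1+\sqrt\kappa)\sum_{l=0}^{H-1}\lfloor l/n\rfloor .$$

When $\kappa=1$, no nondecreasing function of pre-reform exposure does better. Haanwinckel's recommendation is therefore minimax in the linear model, for every panel length and horizon.

The third contribution is to show that this optimality does not survive nonlinearity. Among nonnegative weightings, the smallest masking factor has order $\kappa^{1/(2\lceil n/H\rceil)}$. For $H<n$ and large $\kappa$, this is much smaller than $\sqrt\kappa$. I also characterize the weightings for which flat pre-trends imply zero bias when the outcome is only known to be monotone.

Section 2 sets up the problem. Sections 3, 4, and 5 present the three contributions. Section 6 gives recommendations, and Section 7 discusses other settings. All proofs are in the Appendix.

**Related literature.** In stationary linear models, selection on a transitory shock creates a dip that is symmetric around the selection date. That observation underlies symmetric difference-in-differences (Ashenfelter and Card 1985; Chabé-Ferret 2015). The case $\kappa=1$ of inequality (7) below is this known symmetry.

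Several papers show that flat pre-trends can coexist with bias. The closest is Marx, Tamer, and Tang (2026), who consider treatment rules that are symmetric in pre-treatment outcomes. Bonhomme (2025) gives a three-period example, and Arora (2026) obtains a similar failure from covariates measured late in the pre-period. Ghanem, Sant'Anna, and Wüthrich (2026) characterize parallel trends uniformly over classes of selection rules. I fix the rule, let the shock process vary, and compute how much bias can be hidden.

Manski and Pepper (2018) and Rambachan and Roth (2023) bound post-treatment violations by pre-treatment ones, using a constant chosen by the researcher. For regression to the mean, I derive that constant from stationarity. My results concern population coefficients, so they are separate from the sampling problems in Roth (2022).

The proofs borrow from three other fields. The link between minimum-variance weights and zeros on the unit circle comes from the theory of orthogonal polynomials (Grenander and Szegő 1958; Jones, Njåstad, and Thron 1989). The pointwise bound in the proof of Lemma 1 is a form of the interpolation inequality for smooth strongly convex functions (Taylor, Hendrickx, and Glineur 2017). The sign condition in Theorem 4(a) adapts the rearrangement inequalities of Willems and Brockett (1968).

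## 2 Setup

### 2.1 Data-generating processes

The pre-reform years are $t=-n,\dots,0$, with $n\ge1$, and the post-reform years are $t\ge1$. In Haanwinckel's notation there are $m=n+1$ pre-reform years, and his year $-1$ is my year $0$.

Let $E_{r,t}$ be the exposure that region $r$ would have in year $t$ without the reform. Untreated outcomes are

$$y_{r,t}(0)=\alpha_r+\delta_t-\phi_r(E_{r,t}). \tag{1}$$

The function $\phi_r$ is defined on an interval and may differ across regions. Conditional on $\phi_r$, the sequence $(E_{r,t})_{t\in\mathbb Z}$ is strictly stationary. The variables $\alpha_r$, $E_{r,t}$, and $Z_{r,t}=\phi_r(E_{r,t})$ have finite second moments. From now on I drop the index $r$.

I use a nested family of classes of data-generating processes (DGPs):

- In $\mathcal M_\kappa$, for $1\le\kappa<\infty$, all difference quotients of $\phi$ lie in $[\psi,\kappa\psi]$, where $\psi>0$ is the region's smallest slope. I write $k=\sqrt\kappa$.
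- In $\mathcal M_\infty$, the function $\phi$ is only required to be strictly increasing.

Haanwinckel's model is

$$E_t=E^*+u_t,\qquad y_t(0)=\alpha+\delta_t-\psi u_t, \tag{2}$$

with a constant $\psi>0$, $\operatorname{Var}(E^*)>0$, and $u$ uncorrelated with $E^*$. I allow $u$ to be any covariance-stationary process. A Gaussian process with the same covariances belongs to $\mathcal M_1$ and gives the same regression coefficients for every weighting. Results on weightings in $\mathcal M_1$ therefore cover (2).

Nonlinearity arises naturally. Take Haanwinckel's Normal-markdown model with stationary location shocks, fixed dispersion, and no added employment mass. Employment increases in the location parameter. The fraction affected decreases in it, because the Normal hazard rate is increasing. These two variables satisfy (1) with a nonlinear, strictly increasing $\phi$.

### 2.2 Exposure rules and the masking factor

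An exposure rule is a vector $w=(w_0,\dots,w_n)$ summing to one. It defines the treatment intensity

$$T=\sum_{j=0}^n w_jE_{-j}.$$

The *last-year rule* $w^{\rm last}$ has $w_0=1$ and all other weights zero. I set $w_j=0$ outside $\{0,\dots,n\}$ and consider only DGPs with $\operatorname{Var}(T)>0$.

As Haanwinckel shows, the two-way fixed effects event study of $y_t(0)$ on $T$, with year $0$ omitted, has population coefficients

$$\beta_t=\frac{\operatorname{Cov}\big(T,\;y_t(0)-y_0(0)\big)}{\operatorname{Var}(T)}. \tag{3}$$

For $t\le0$ these are the placebo coefficients. For $t\ge1$ they are the biases added to the causal coefficients. I measure the size of the pre-trend by

$$P=\max_{-n<t\le0}|\beta_t-\beta_{t-1}|.$$

The **masking factor** $M_H(w,\kappa)$ is the smallest $M$ such that $|\beta_H|\le MP$ for every DGP in $\mathcal M_\kappa$. It is infinite if no such $M$ exists. At $H=1$, it is the smallest valid relative-magnitudes constant in the sense of Rambachan and Roth (2023).

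A rule is **blind** in a class if some DGP in that class has $P=0$ and $\beta_H\ne0$ for some $H\ge1$.

### 2.3 A summary of the shock process

Define $V(l)=\mathbb E[E_0(Z_0-Z_l)]$ for $l\in\mathbb Z$. Stationarity and (3) give

$$\tilde\beta_t:=\operatorname{Var}(T)\,\beta_t=\sum_jw_j\,[V(t+j)-V(j)]. \tag{4}$$

Thus $V$ determines the event-study plot up to scale. In the linear model $V$ is even. In general it is not, but it obeys the following restrictions.

**Lemma 1.**

*(a) In $\mathcal M_\infty$, $V(l)\ge0$, with equality only if $E_l=E_0$ almost surely.*

*(b) In $\mathcal M_\kappa$ with $\kappa<\infty$, for all integers $l$ and $i$,*

$$V(l+i)-2V(l)+V(l-i)\le(1+k)\,V(i). \tag{5}$$

## 3 Which rules can hide the bias?

Let $W(z)=\sum_jw_jz^j$. In this section the weights may have either sign.

**Theorem 1.**

*(a) If $W$ has $n$ distinct zeros on the unit circle, the rule is blind in $\mathcal M_1$. Specifically, in (2) some Gaussian autoregression of order at most $n$ gives $P=0$ and $\beta_1>0$.*

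*(b) Otherwise, $M_H(w,1)<\infty$ for every $H\ge1$.*

*(c) In (2), suppose $(u_{-n},\dots,u_1)$ has a nonsingular covariance matrix. Then exactly one rule has $P=0$, namely the rule that minimizes $\operatorname{Var}(T-E^*)$. This rule has $w_0>0$ and*

$$\beta_1=\frac{\psi\operatorname{Var}(T^+-T)}{2w_0\operatorname{Var}(T)}>0,\qquad\text{where }T^+=\sum_jw_jE_{1-j}. \tag{6}$$

With serially uncorrelated shocks, the minimizing rule is the simple average, and (6) is Haanwinckel's bias formula. With AR(1) shocks of autocorrelation $\rho$, the minimizing weights are proportional to $(1,1-\rho,\dots,1-\rho,1)$. Serial correlation therefore does not remove the problem. It changes which weights are affected.

Averaging alone does not make a rule blind. The condition in (a) forces $w_j=w_{n-j}$ and $w_0>0$. Every asymmetric rule therefore has a finite masking factor, as does every rule that omits the first or last pre-reform year. With three pre-reform years, the blind rules are exactly $(a,1-2a,a)$ with $a>1/4$.

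## 4 The last-year rule

A finite masking factor may still be large. The next result computes it for the last-year rule and compares it with the alternatives. Definition (3), and hence the masking factor, extends to nonlinear measures $T=\tau(E_0,\dots,E_{-n})$.

**Theorem 2.** *Let $1\le\kappa<\infty$, and write $H=qn+s$ with $0\le s<n$.*

*(a) Under the last-year rule, every DGP in $\mathcal M_\kappa$ satisfies*

$$k^{-1}\beta_{-H}\le\beta_H\le k\,\beta_{-H}\qquad(1\le H\le n), \tag{7}$$

$$0\le\beta_H\le(q+1)k\,\beta_{-s}-q\,\beta_{s-n}+\frac{q(q+1)}2(1+k)\,\beta_{-n}\qquad(H\ge1). \tag{8}$$

*(b) The masking factor of that rule is exactly*

$$M_H(w^{\rm last},\kappa)=kH+(1+k)\sum_{l=0}^{H-1}\lfloor l/n\rfloor. \tag{9}$$

*(c) Let $\tau$ be measurable, nonconstant, nondecreasing in each argument, and of at most polynomial growth. Its masking factor in $\mathcal M_1$ is at least $M_H(w^{\rm last},1)$. Moreover, if $H\ge n$, all nonnegative weights satisfy*

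$$M_H(w,1)\ge M_H(w^{\rm last},1)+2(1-w_0),$$

*so the last-year rule is the unique best nonnegative weighting.*

Part (c) covers weighted averages, medians, maxima, and binary splits of regions based on any of them.

Formula (9) shows how the pre-period loses its usefulness as the horizon grows. For $H\le n$, the factor is $kH$. At longer horizons it grows like $(1+k)H^2/(2n)$. With five pre-reform years and $H=6$, it equals $10$ for linear outcomes and $18$ when slopes can vary by a factor of four.

## 5 Nonlinear outcomes

### 5.1 The best rule under bounded nonlinearity

It is natural to conjecture that Theorem 2(c) holds for every $\kappa$. The conjecture is false, and the following theorem gives the correct order of magnitude.

**Theorem 3.** *Let $p=\lceil n/H\rceil$ and $C_H=2^{H+1}+4(H^2+4H+6)$. For every $1\le\kappa<\infty$,*

$$\frac{\kappa^{1/(2p)}}{6(n+H+1)^2}\;\le\;\inf_{w\ge0}M_H(w,\kappa)\;\le\;C_H\,\kappa^{1/(2p)}.$$

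*The upper bound is achieved by the rule*

$$w_0=0,\qquad w_j\propto2^{-j}R^{\lceil(n+1-j)/H\rceil}\quad(1\le j\le n),\qquad R=\kappa^{1/(2p)}. \tag{10}$$

The last-year rule thus has the best order in $\kappa$ if and only if $H\ge n$. At $H=1$, its factor is $\sqrt\kappa$, while the best factor has order $\kappa^{1/(2n)}$.

The reason is that the last-year rule compares what happens after exposure is measured with what happened before. Nonlinearity can make those two movements differ by the factor $k$. Rule (10) skips the last year, so the final placebo coefficient already records mean reversion forward in time. Its declining weights limit the contribution of the long lags that no placebo can record.

### 5.2 Arbitrary monotone outcomes

Without a bound on $\kappa$, Theorem 3 rules out any finite masking factor for nonnegative weights. One can still ask whether flat pre-trends imply zero bias.

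**Theorem 4.** *Let the weights be nonnegative.*

*(a) The rule is not blind in $\mathcal M_\infty$ if and only if there are numbers $a_{-n},\dots,a_0$, summing to zero and not all zero, such that*

$$\sum_{t=-n}^0a_tw_{l-t}\ge0\qquad\text{for every }l\ne0. \tag{11}$$

*A blind rule has $P=0$ and $\beta_1>0$ for some DGP in $\mathcal M_\kappa$ with $\kappa$ finite.*

*(b) Suppose $w_0\ge w_1\ge\dots\ge w_n$. The rule is not blind in $\mathcal M_\infty$ if and only if it is the simple average of the last $L$ pre-reform years for some $1\le L\le n$.*

Condition (11) can be checked by linear programming. Part (b) shows that linearity matters for common choices. Take $w_j\propto\rho^j$ with $0<\rho<1$. The zeros of $W$ have modulus $1/\rho$, so Theorem 1 gives a finite masking factor for linear outcomes. Theorem 4 shows that the same rule is blind for some monotone outcome. The proof uses a $\phi$ with a single kink.

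### 5.3 Taking stock

The blind rules are fully characterized for linear outcomes and for arbitrary monotone ones. The masking factor of the last-year rule is known exactly for all $n$, $H$, and $\kappa$. Two questions remain open for fixed $1<\kappa<\infty$. I do not characterize the blind rules there, and Theorem 3 determines the optimal factor only up to constants depending on $n$ and $H$.

Some restriction linking outcomes to current exposure is necessary. If $E_t$ is white noise and $y_t(0)=-E_{t-n-1}$, every weighting has flat pre-trends and a bias at some horizon.

## 6 Recommendations for applied researchers

These recommendations concern regression to the mean under stationarity. They do not address trends such as regional convergence.

1. If outcomes are close to linear in exposure, use the last pre-reform year. Bound the bias with (7) and (8), which are linear in the placebo coefficients.
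2. If averaging is needed, give equal weight to the last $L$ years and keep at least one earlier year in the plot. By (4) and (5), $\beta_1$ is then within a factor $k$ of $\beta_{-L}-\beta_{1-L}$.
3. Do not treat flat pre-trends as support for a design whose weights minimize the noise in exposure. In the linear model, those weights produce flat pre-trends by construction.
4. If outcomes may be strongly nonlinear, avoid declining weights that start in the last pre-reform year. For short horizons, consider skipping that year as in (10).
5. Let relative-magnitudes bounds grow with the horizon. For nonnegative weights, no fixed bound on the yearly change in bias, relative to $P$, is valid at all horizons.

## 7 Broader relevance

The arguments use only (1), so they apply whenever treatment intensity is built from a variable that moves with the outcome. Examples include tax reforms studied through base-year income, grants allocated by past poverty rates, and school programs targeted by past test scores. When the weights are set by statute, Theorems 1 and 4 tell the researcher, before seeing any data, whether flat pre-trends could rule out regression to the mean.

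# Appendix

Throughout, let $v_l=V(l+1)-V(l)$ and

$$d_t=\tilde\beta_t-\tilde\beta_{t-1}=\sum_jw_jv_{t+j-1},\qquad\bar d=\max_{-n<t\le0}|d_t|.$$

The inequality $|\beta_H|\le MP$ is equivalent to $|\tilde\beta_H|\le M\bar d$. It involves $V(l)$ only for $-n\le l\le n+H$.

## A Two lemmas

### A.1 Proof of Lemma 1

The proof writes $V$ as an expected divergence, bounds that divergence pointwise, and then uses stationarity.

*Step 1: Representation.* Define

$$B(x,x')=\int_x^{x'}[\phi(x')-\phi(\xi)]\,d\xi .$$

This is positive for $x\ne x'$, and $B(x,x')+B(x',x)=(x'-x)(\phi(x')-\phi(x))$. With $\Psi(x)=x\phi(x)-\int^x\phi$,

$$B(x,x')=x\,[\phi(x)-\phi(x')]+\Psi(x')-\Psi(x). \tag{12}$$

These two identities show that $\Psi(E_l)-\Psi(E_0)$ is integrable. Its two terms have the same distribution. Truncating both and applying dominated convergence shows that its mean is zero. Hence

$$V(l)=\mathbb E\,B(E_0,E_l), \tag{13}$$

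which proves (a).

*Step 2: Pointwise bound.* Put $b=x'-x$, $a=\phi(x')-\phi(x)$, and $e=a-k\psi b$. I claim that

$$(1+k)B(x,x')\ge ab+\frac{e^2}{2k\psi}. \tag{14}$$

If $k=1$, then $2B=ab$ and $e=0$. Let $k>1$. Replacing $\phi(x)$ by $-\phi(-x)$ if necessary, assume $b\ge0$. For $0\le\xi\le b$, the slope bounds give

$$\phi(x')-\phi(x'-\xi)\ge\max\{\psi\xi,\;a-\kappa\psi(b-\xi)\}.$$

Integrating over $\xi$,

$$B(x,x')\ge\frac{\psi b^2}2+\frac{(a-\psi b)^2}{2\psi(\kappa-1)}=\frac{ab}{1+k}+\frac{e^2}{2\psi(\kappa-1)}.$$

Since $(1+k)/(\kappa-1)>1/k$, the claim follows.

*Step 3: Stationarity.* Let $(a,b,e)$ correspond to $(x,x')=(E_0,E_i)$, and let $(a',b',e')$ correspond to $(E_l,E_{l+i})$. The two triples have the same distribution conditional on $\phi$. Expanding the product shows that the left side of (5) equals $\mathbb E[ba']$.

All terms below are integrable, because $\psi b^2$ and $a^2/\psi$ are at most $\kappa ab$. We have

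$$\begin{aligned}\mathbb E[ba']-\mathbb E[ab]&=\mathbb E[(b-b')a']\\&=\mathbb E\Big[(b-b')e'-\frac{k\psi}2(b-b')^2\Big]\le\mathbb E\Big[\frac{e^2}{2k\psi}\Big].\end{aligned}$$

The second equality uses $a'=e'+k\psi b'$ and $\mathbb E[\psi b^2]=\mathbb E[\psi b'^2]$. The inequality follows by completing the square. By (14) and (13), $\mathbb E[ba']\le(1+k)V(i)$. ∎

### A.2 Least favorable shock processes

Fix $\kappa<\infty$ and $N\ge n+H$. Call a function on $\{-n,\dots,N\}$ *attainable* if it is the restriction of $V$ for some DGP in $\mathcal M_\kappa$.

We can always arrange $\operatorname{Var}(T)>0$ without changing $V$: add an independent permanent component to exposure and translate $\phi$ accordingly. Thus a finite masking factor $M$ satisfies $|\tilde\beta_H|\le M\bar d$ for every attainable function, and by continuity for every limit of attainable functions.

**Lemma 2.** *All functions below have $V(0)=0$.*

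*(a) Every nonzero nonnegative combination of the functions*

$$V_h(l)=\mathbf 1\{l=h\}+\kappa^{-1}\mathbf 1\{l=-h\}+2k^{-1}\mathbf 1\{l\ne0\},\qquad0<|h|\le N,$$

*is attainable.*

*(b) For each $h\ge1$, the function with increments*

$$v_l=1+k\,\mathbf 1\{l\ge h\}\quad(l\ge0),\qquad v_l=-1-k^{-1}\mathbf 1\{l<-h\}\quad(l<0)$$

*is a limit of attainable functions.*

*(c) The function with increments $v_l=k+(1+k)\lfloor l/n\rfloor$ for $l\ge-n$ is a limit of attainable functions.*

*Proof.* I first describe a general construction and then apply it three times.

*Step 1: Episodes.* Fix $\phi$ with slopes in $[1,\kappa]$ and $\phi(0)=0$. An *episode* is a sequence $x=(x_t)_{t\in\mathbb Z}$ with finitely many nonzero terms. Set

$$V^x(l)=\sum_tB(x_t,x_{t+l}).$$

Given finitely many episodes, write each as a finite block padded on both sides with $N$ zeros. Add a block consisting of a single zero, and concatenate independent random draws from these blocks. The current block and the position within it form a finite, irreducible, aperiodic Markov chain. Let $E_t$ be the current entry under the chain's stationary law.

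By (13) and the padding, for $|l|\le N$ the function $V(l)$ equals $\sum_x\Pr(x)V^x(l)$ divided by the mean block length. Rescaling $\phi$ shows that every positive combination of the $V^x$ is attainable. The resulting shocks are bounded and geometrically mixing.

*Step 2: Part (a).* Give $\phi$ slope $1$ on $[0,\infty)$ and slope $\kappa$ on $(-\infty,0]$. Take $x_0=k$, $x_h=-1$, and all other terms zero. The terms involving $\Psi$ in (12) cancel when summed, so

$$V^x(l)=\sum_tx_t[\phi(x_t)-\phi(x_{t+l})]=k\kappa\,V_h(l).$$

*Step 3: Monotone paths.* Let $x$ be a nondecreasing sequence that is initially zero and eventually constant, and define $V^x$ by the same sum. Turn $x$ into an episode by holding its final value for $N$ years and then returning to zero in $K$ equal steps. For $|l|\le N$, the return adds $O(K)$ terms of size $O(K^{-2})$. Letting $K\to\infty$ shows that $V^x$ is a limit of attainable functions.

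For the remaining steps, give $\phi$ slope $1$ on $[0,k]$ and slope $\kappa$ on $[k,k+1]$, and repeat these slopes with period $k+1$. A move across either piece has $B=\kappa/2$ in both directions. The identity

$$B(x,x'')=B(x,x')+B(x',x'')+(x'-x)\,[\phi(x'')-\phi(x')] \tag{15}$$

then gives $B(0,k+1)=\kappa+k\kappa$ and $B(k+1,0)=\kappa+k$.

*Step 4: Part (b).* Let the path move from $0$ to $k$ and, $h$ years later, from $k$ to $k+1$. For $l\ge0$, each move lies in $l$ windows of length $l$, and $(l-h)_+$ windows contain both. Therefore

$$V^x(l)=\kappa l+k\kappa(l-h)_+,\qquad V^x(-l)=\kappa l+k(l-h)_+.$$

Divide by $\kappa$.

*Step 5: Part (c).* Let the path make $J$ moves of size $k+1$, one every $n$ years. Measure $B$ in units of $k(k+1)$. By (15), a forward window containing $g$ moves contributes

$$gk+(1+k)\binom g2 .$$

A backward window of length at most $n$ contains at most one move, which contributes $1$.

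Divide $V^x$ by $J$ and let $J\to\infty$, so that boundary terms vanish. The limit has $V(-l)=l$ for $0\le l\le n$. When a forward window is lengthened from $l$ to $l+1$, exactly one of every $n$ consecutive windows gains a move, going from $\lfloor l/n\rfloor$ to $\lfloor l/n\rfloor+1$ moves. Hence $v_l=k+(1+k)\lfloor l/n\rfloor$ for $l\ge0$. The same formula gives $v_l=-1$ for $-n\le l<0$, as required. ∎

## B Proof of Theorem 1

Steps 1 to 3 prove (b). Step 4 proves (c), and Step 5 proves (a).

*Step 1: Spectral form.* In $\mathcal M_1$, equation (13) gives

$$V(l)=\tfrac12\,\mathbb E(\tilde E_l-\tilde E_0)^2,\qquad\tilde E_t=\sqrt\psi\,(E_t-\mathbb E[E_0\mid\phi]).$$

The process $\tilde E$ is stationary. Its variance is finite because $E_t$ and $Z_t$ are square integrable. Hence $V(l)=\int(1-z^l)\,d\mu(z)$ for a finite measure $\mu$ on the unit circle that is invariant under conjugation.

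Let $Q=(1-z)W$. For a real Laurent polynomial $A$, define the real number $\Lambda(A)=\int Q\bar A\,d\mu$. Then $d_t=\Lambda(z^{1-t})$. Let $\mathcal A$ be the real span of $z,\dots,z^n$. For $A\in\mathcal A$,

$$|\Lambda(A)|\le\|A\|_1\,\bar d, \tag{16}$$

where $\|A\|_1$ is the sum of the absolute values of the coefficients.

*Step 2: A nonnegative combination of pre-trends.* Suppose $W$ does not have $n$ distinct zeros on the circle. I construct $A\in\mathcal A$ and a real polynomial $D$ dividing $Q$, with $\deg D\le n$, such that

$$\operatorname{Re}(Q\bar A)=|D|^2\qquad\text{for }|z|=1. \tag{17}$$

Write $x=\operatorname{Re}z$. Since $W(1)=1$, the following three cases are exhaustive.

*Case 1: $\deg W<n$, or $W$ has a real zero other than $-1$.* Then $W=(a+bz)G$ with $a\ne b$ and $\deg G\le n-1$, where $b=0$ is allowed. On the circle,

$$\operatorname{Re}[(1-z)(a+bz)\bar z]=\tfrac12(b-a)|1-z|^2.$$

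Take $A=2zG/(b-a)$ and $D=(1-z)G$.

*Case 2: $W$ has a nonreal zero off the circle.* Then $W=FG$ with $F=a+bz+cz^2$, $a\ne c$, $F(-1)\ne0$, and $\deg G\le n-2$. On the circle,

$$\operatorname{Re}\big[(1-z)F\,\overline{z(1-z)}\big]=|1-z|^2\,[(a+c)x+b],$$

$$\operatorname{Re}\big[(1-z)F\,\overline{z(1+z)}\big]=|1-z|^2\,(c-a)(1+x).$$

The two affine functions of $x$ are linearly independent. Indeed, the second is nonzero and vanishes at $x=-1$, where the first equals $-F(-1)$. Some combination of them therefore equals $1$. Let $K$ be the same combination of $1-z$ and $1+z$, and take $A=zKG$ and $D=(1-z)G$.

*Case 3: $W$ has a repeated zero on the circle.* Then $W=F^2G$, where $F=1+z$ or $F=1+bz+z^2$. With $f=\deg F$, we have $F^2=z^f|F|^2$ on the circle. Take $A=z^f(1-z)G$ and $D=(1-z)FG$. Both have degree at most $n+1-f$.

*Step 3: Bounding the bias.* Dividing $D$ by a power of $z$ preserves (17), so assume $D(0)\ne0$. Then $z$ is invertible modulo $D$. Since $\deg D\le n$, for each $t\ge1$ we can write

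$$z^{1-t}=A_t+DK_t,$$

with $A_t\in\mathcal A$ and $K_t$ a real Laurent polynomial. Because $D$ divides $Q$, the constant $c_t=\max_{|z|=1}|K_tQ/D|$ is finite. By (17),

$$|\Lambda(DK_t)|\le c_t\int|D|^2d\mu=c_t\Lambda(A).$$

Now (16) gives $|d_t|\le(\|A_t\|_1+c_t\|A\|_1)\,\bar d$. The constant does not depend on the DGP. Summing over $t=1,\dots,H$ proves (b).

*Step 4: Part (c).* Let $U=\sum_jw_ju_{-j}=T-E^*$, and let $\Gamma$ be the covariance matrix of $(u_0,\dots,u_{-n})$. By (3), $P=0$ exactly when $\operatorname{Cov}(U,u_t)$ is constant over $-n\le t\le0$. Equivalently, $\Gamma w$ is a multiple of the vector of ones. This is the first-order condition for minimizing $w'\Gamma w$ subject to $\sum_jw_j=1$, and it has a unique solution.

Call the common covariance $c$, and let $U^+=T^+-E^*$. Then $\operatorname{Var}(U^+)=\operatorname{Var}(U)=c$, and

$$\operatorname{Cov}(U,U^+)=w_0\operatorname{Cov}(U,u_1)+(1-w_0)c.$$

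It follows that

$$\tfrac12\operatorname{Var}(T^+-T)=w_0\,[c-\operatorname{Cov}(U,u_1)]=w_0\tilde\beta_1/\psi.$$

The left side is positive by nonsingularity, so $\beta_1\ne0$ although $P=0$. By (b), $W$ has $n$ zeros on the unit circle and hence none in $[0,1)$. Since $W(1)=1$, we get $w_0=W(0)>0$. This proves (6).

*Step 5: Part (a).* Let $\gamma(l)=\sum_\zeta\zeta^l$, where $\zeta$ runs over the $n+1$ distinct zeros of $Q$. This sequence is real and even. The matrix $\Gamma=(\gamma(i-j))_{0\le i,j\le n}$ is positive definite, because no nonzero polynomial of degree at most $n$ vanishes at all those points. Moreover,

$$(\Gamma w)_i=\sum_\zeta\zeta^{-i}W(\zeta)=W(1)=1.$$

Any positive definite Toeplitz matrix of order $n+1$ is the covariance matrix of $n+1$ consecutive values of a causal Gaussian autoregression of order at most $n$ with positive innovation variance. This is the Yule–Walker construction (Brockwell and Davis 1991, Section 8.1). That process satisfies the hypothesis of (c). Step 4 then gives $P=0$ and $\beta_1>0$. ∎

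## C Proof of Theorem 2

The upper bounds come from Lemma 1, and the lower bounds come from Lemma 2(c).

*Step 1: Part (a).* Under the last-year rule, $\tilde\beta_t=V(t)\ge0$. Setting $l=0$ in (5) gives $V(-i)\le kV(i)$ for every integer $i$. This proves (7).

Next put $F(c)=V(cn+s)$ for integer $c$. By (5) with $i=-n$, every second difference of $F$ is at most $(1+k)V(-n)$. Summing twice,

$$F(q)\le(q+1)F(0)-qF(-1)+\frac{q(q+1)}2(1+k)V(-n).$$

Since $F(0)\le kV(-s)$ and $F(-1)=V(s-n)$, this proves (8).

*Step 2: Part (b).* Write the right side of (8) in terms of the increments $\beta_{-i}-\beta_{1-i}$, for $1\le i\le n$. The coefficient on increment $i$ is

$$(q+1)k\,\mathbf 1\{i\le s\}-q\,\mathbf 1\{i\le n-s\}+\frac{q(q+1)}2(1+k).$$

It is nonnegative because $k\ge1$. The coefficients sum to

$$kH+(1+k)\Big[n\binom q2+sq\Big],$$

which is the right side of (9). Each increment is at most $P$, so this sum bounds the masking factor from above.

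For the function in Lemma 2(c), $\bar d=1$ and $\tilde\beta_H=\sum_{l=0}^{H-1}v_l$. The latter equals the right side of (9), so the bound is exact.

*Step 3: Nonnegative weights in the linear model.* Let $V^*$ be the function in Lemma 2(c) with $k=1$. Its increments are $v_l=1+2\lfloor l/n\rfloor$. They are nondecreasing and have absolute value one for $-n\le l<n$. For every nonnegative rule, therefore, $\bar d\le1$ and

$$\tilde\beta_H=\sum_jw_j\sum_{l=j}^{j+H-1}v_l\ge\sum_{l=0}^{H-1}v_l=M_H(w^{\rm last},1). \tag{18}$$

If $H\ge n$ and $j\ge1$, the inner sum exceeds its value at $j=0$ by at least $v_H-v_0\ge2$. This proves the last assertion of (c).

*Step 4: Nonlinear rules.* Take attainable functions in $\mathcal M_1$ converging to $V^*$. By Step 1 of Appendix B, each is generated by a stationary Gaussian $E_t$ with $\phi(x)=x$. Add independent Gaussian white noise to $E_t$, with variance tending to zero. Then $X=(E_0,\dots,E_{-n})$ has a nonsingular covariance matrix $\Sigma$, and the limit is still $V^*$.

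Let $T=\tau(X)$ and $\omega=\Sigma^{-1}\operatorname{Cov}(X,T)$. Since $\mathbb E[E_t\mid X]$ is affine in $X$,

$$\operatorname{Cov}(T,E_t)=\sum_j\omega_j\operatorname{Cov}(E_{-j},E_t)\qquad\text{for every }t.$$

Let $X_{(j)}$ denote all coordinates of $X$ other than $X_j=E_{-j}$. The Gaussian formula for the inverse covariance matrix gives

$$\omega_j=\frac{\mathbb E\,\operatorname{Cov}(T,X_j\mid X_{(j)})}{\operatorname{Var}(X_j\mid X_{(j)})}.$$

This is nonnegative because $\tau$ is nondecreasing in $X_j$. It is zero only if $T$ is almost surely a function of $X_{(j)}$.

If every $\omega_j$ were zero, $\tau$ would be constant almost everywhere. That is impossible for a nonconstant monotone function, which takes separated values on a lower and an upper orthant.

The coefficients for $\tau$ are thus a positive multiple of those for the nonnegative rule $\omega/\sum_j\omega_j$. The bounds in Step 3 hold uniformly over such rules. Along the sequence, $\bar d\le1+o(1)$ and $\tilde\beta_H\ge M_H(w^{\rm last},1)-o(1)$. This proves (c). ∎

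## D Proof of Theorem 3

Step 1 proves the upper bound. Steps 2 and 3 prove the lower bound, according to how much weight the rule puts on the last year.

*Step 1: Rule (10).* These weights satisfy $w_0=0$ and $w_{j+1}\le w_j/2$ for $j\ge1$. Summation by parts and $V\ge0$ give

$$d_0=\sum_{j=1}^n(w_j-w_{j+1})V(j)\ge\tfrac12\sum_{j=1}^nw_jV(j).$$

Hence $\sum_jw_jV(j)\le2\bar d$. By (4),

$$-2\bar d\le\tilde\beta_H\le\sum_{j=1}^nw_jV(j+H).$$

For $1\le j\le n-H$, we have $w_j=2^HRw_{j+H}$. These terms of the last sum contribute at most $2^{H+1}R\bar d$.

For the remaining $j$, we have $w_j=2^{1-j}Rw_1/k$, because $R^p=k$. Summing (5) twice with $i=1$ gives, for $l\ge1$,

$$V(l)\le\Big[l+(1+k)\binom l2\Big]V(1)\le kl^2V(1).$$

The remaining terms therefore contribute at most

$$Rw_1V(1)\sum_{j\ge1}2^{1-j}(j+H)^2\le4(H^2+4H+6)R\bar d.$$

Adding the two contributions gives $|\tilde\beta_H|\le C_HR\bar d$.

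*Step 2: Rules with $1-w_0>1/(n+1)$.* Let $M=M_H(w,\kappa)$, which we may assume is finite. Define

$$f(i)=1+k\sum_{j\ge i}w_j.$$

For $i\ge2$, use Lemma 2(b) with $h=i-1$. For $t\le0$ we have $-2\le d_t\le f(i)$, so $\bar d\le2f(i)$. For $t\ge1$ every $d_t$ is positive, and $d_H=f(i-H)$. Consequently,

$$f(i-H)\le2Mf(i)\qquad(i\ge2).$$

Apply this at $i=n+1,\,n+1-H,\,\dots,\,n+1-(p-1)H$. All these indices are at least $2$. Since $f(n+1)=1$ and $n+1-pH\le1$,

$$(2M)^p\ge f(1)\ge\frac k{n+1}.$$

Thus $M\ge k^{1/p}/(2(n+1))$, which implies the stated bound.

*Step 3: Rules with $1-w_0\le1/(n+1)$.* Again let $M=M_H(w,\kappa)<\infty$, and take $N=n+H$. Set $V^0(l)=l$ for $0\le l\le N$. For $i=1,\dots,n$, define $V^0(-i)$ recursively by

$$w_0V^0(-i)=\sum_{j\ge1}w_j\,[j-V^0(j-i)].$$

By induction, every bracket lies in $[0,n]$, and so

$$0\le V^0(-i)\le\frac{n(1-w_0)}{w_0}\le1.$$

Set $V^0=0$ at all other lags. By (4), this function gives $\bar d=0$ and $\tilde\beta_H=H$.

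Let $S=\sum_lV^0(l)$, so that $S\le(N+1)^2$. By Lemma 2(a), the function $V=\sum_{h\ne0}V^0(h)V_h$ is attainable. It satisfies $0\le V(l)-V^0(l)\le3S/k$.

Each of $d_t$ and $\tilde\beta_H$ is a difference of two weighted averages of $V$. Hence $\bar d\le3S/k$ and $\tilde\beta_H\ge1-3S/k$. It follows that $k\le3S(M+1)$.

Finally, $M\ge1$ by Theorem 2(c), since $\mathcal M_1\subset\mathcal M_\kappa$. Therefore

$$M\ge\frac k{6S}\ge\frac{k^{1/p}}{6(n+H+1)^2}.\qquad∎$$

## E Proof of Theorem 4

The proof reduces blindness to the existence of a positive $V$ with flat pre-trends. It then constructs such a function for declining weights.

For a vector $a=(a_{-n},\dots,a_0)$ summing to zero, let $g_l=\sum_ta_tw_{l-t}$. By (4),

$$\sum_ta_t\tilde\beta_t=\sum_{0<|l|\le n}g_lV(l). \tag{19}$$

If $a\ne0$, then $g\ne0$, because a product of nonzero Laurent polynomials is nonzero. Since $\sum_lg_l=0$, some $g_l$ with $l\ne0$ is nonzero.

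*Step 1: Condition (11) is sufficient.* Suppose (11) holds and $P=0$. The left side of (19) vanishes, and every term on the right is nonnegative. Hence $V(l)=0$ for some $0<|l|\le n$.

By Lemma 1(a) and stationarity, $E_t$ is almost surely periodic with period $|l|$. The sequence $\beta_t$ then has the same period. It vanishes in $n+1$ consecutive years, so it vanishes in every year.

*Step 2: A positive solution implies blindness.* Suppose a function $V^0$, with $V^0(0)=0$, is strictly positive for $0<|l|\le n$ and gives $\bar d=0$ in (4). Extend it by $V^0(n+1)=1$.

Let $J$ be the largest index with $w_J>0$. The value $V^0(J+1)$ enters no placebo coefficient, but it enters $\tilde\beta_1$ with coefficient $w_J$. Increase this value until $\tilde\beta_1>0$.

Consider the matrix $(V_h(l))$ from Lemma 2(a), with $h$ and $l$ ranging over $\{-n,\dots,n+1\}\setminus\{0\}$. It tends to the identity as $\kappa\to\infty$. For large finite $\kappa$, therefore, $V^0$ is a positive combination of the $V_h$ and is attainable. The corresponding DGP has $P=0$ and $\beta_1>0$.

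*Step 3: Condition (11) is necessary.* The vectors $(g_l)_{0<|l|\le n}$ form a linear subspace as $a$ varies. If (11) has no nonzero solution, this subspace contains no nonzero nonnegative vector.

Stiemke's lemma states that such a subspace is orthogonal to some strictly positive vector. By (19), that vector makes $\tilde\beta_t$ constant over $-n\le t\le0$. Step 2 applies, which completes the proof of (a).

*Step 4: Part (b).* For the average of the last $L\le n$ years,

$$\tilde\beta_{-L}-\tilde\beta_{1-L}=V(-L)/L.$$

Thus (11) holds with $a_{-L}=1$, $a_{1-L}=-1$, and all other entries zero.

Now take any other nonincreasing rule. The numbers

$$f_j=\frac{w_{j-1}-w_j}{w_0},\qquad1\le j\le n+1,$$

form a probability distribution. Let $\xi_i$ be the probability that a random walk started at zero, with steps drawn from $f$, visits $i$. Then $\xi_0=1$ and

$$\sum_{i\ge0}\xi_iz^i=\frac1{1-\sum_jf_jz^j}=\frac{w_0}{(1-z)W(z)}.$$

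Comparing coefficients gives $\sum_{j\le i}w_j\xi_{i-j}=w_0$ for every $i\ge0$.

Define $V^0(l)=1$ for $l>0$ and $V^0(-i)=1-\xi_i$ for $i\ge0$. Then

$$\sum_jw_jV^0(j-i)=1-w_0\qquad\text{for every }i\ge0,$$

so $\bar d=0$.

It remains to check that $\xi_i<1$ for $1\le i\le n$. The distribution $f$ is a point mass at $L$ exactly when the rule is the average of the last $L$ years. The only such rule still under consideration has $L=n+1$, and then $\xi_i=0$ for $1\le i\le n$.

Otherwise, $f$ has two support points $j_1<j_2$. If $j_1$ does not divide $i$, repeated steps of size $j_1$ miss $i$. If it does, the walk can reach $i-j_1$ by such steps and then jump over $i$ with a step of size $j_2$. Either way, $\xi_i<1$. Step 2 now shows that the rule is blind. ∎
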